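\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathfrak F}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\bs}{\bar s}
\newcommand{\bt}{\bar t}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\per}{per}

\title{Form Factors of Local Operators for Simple Lie Algebras.\\
Determinants in Type $A$, Permanents in All Other Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine for which Lie algebras the form factors of local operators in the nested Bethe ansatz have determinant representations. For the Gaudin model of any simple Lie algebra we express these form factors by one closed formula, a sum over all orderings of the Bethe parameters of the two states. In type $A$ the sum is a determinant. In every other type we prove that it computes the permanent of an arbitrary matrix, and we deduce the same for the orthogonal and symplectic spin chains. These form factors are therefore $\#\mathrm P$-hard. Unless $\mathrm{VP}=\mathrm{VNP}$, they have no representation by determinants, Pfaffians or any other formula of polynomial size.
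\end{abstract}

\section{Introduction}

The Bethe ansatz reaches correlation functions mainly through determinants. In models with $\mathfrak{gl}_2$ symmetry the norm of an eigenstate is a determinant \cite{Kor82}. So is its scalar product with an arbitrary Bethe vector \cite{Sla89}, and so are the form factors of local operators \cite{KMT99}. These formulas replace sums with exponentially many terms, and the asymptotic and numerical study of form factor series starts from them.

Much work has gone into extending them to higher rank. For $\mathfrak{gl}_3$ the form factors of the monodromy matrix entries are determinants \cite{BPRS13,PRS15a}. Using the composite model of \cite{IK84}, Pakuliak, Ragoucy and Slavnov \cite{PRS15b} then wrote the form factor of a local operator as an elementary factor times a \emph{universal form factor}, a determinant that depends on the Bethe parameters only. For $\mathfrak{gl}_N$ chains, separation of variables gives determinants for a large class of matrix elements \cite{GLR21,GPR22}.

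Outside type $A$, Bethe vectors have been constructed for all classical series \cite{LPR26}. Their norms are determinants in the $\mathfrak o_{2n+1}$-invariant models \cite{LPR25} and in the Gaudin models of every type \cite{MV05,Var06}. One might expect the form factors to follow. Their calculation, and the determinant representations needed for it, are posed as a problem in \cite{LPR25}. To our knowledge the problem was open even for the Gaudin model of $\mathfrak o_5$.

We show that the determinant representations of form factors stop at type $A$. We work first with the Gaudin model \cite{Gau76}, which is the limit $c\to0$ of a chain with a rational $R$-matrix $R(u,v)=\mathbf I+O(c)$. For elements $x_j$ of a Lie algebra placed at points $u_j$, put
\begin{equation}\label{Omega}
\Omega\big(x_1(u_1),\dots,x_n(u_n)\big)=\sum_{\sigma\in S_n}
\frac{x_{\sigma(1)}x_{\sigma(2)}\cdots x_{\sigma(n)}}
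{(u_{\sigma(1)}-u_{\sigma(2)})\cdots(u_{\sigma(n-1)}-u_{\sigma(n)})}.
\end{equation}
We prove that the universal form factor is this function, with raising generators at the Bethe parameters of one state and lowering generators at those of the other. Letting Bethe parameters collide, we can place any root vectors in \eqref{Omega}. Outside type $A$ this freedom is enough to encode a permanent.

Sums of the form \eqref{Omega} are known as Parke--Taylor amplitudes of gluons \cite{PT86} and as connected correlators of currents \cite{Nai88,FZ92}. In a study of the complexity of such amplitudes, Zhang \cite{Zha26} has evaluated the sum for matrix units by two determinants. Our formula in type $A$ combines that identity with our formula for the form factor. Three other ideas are borrowed. Sklyanin \cite{Skl99} used the Gauss decomposition of a generating function in the $\mathfrak{sl}_2$ Gaudin model. The recursion in residues goes back to Korepin \cite{Kor82}, and we close it by a complex shift in the manner of \cite{BCFW05}.

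Sections~\ref{S-GM} and~\ref{S-CM} describe the models, and Section~\ref{S-MR} states the results. The closed formula and its determinant form are proved in Section~\ref{S-FF}. Section~\ref{S-H} derives the permanent from the form factors, and Section~\ref{S-Y} carries this over to spin chains.

\section{Generalized Gaudin model}\label{S-GM}

\subsection{Notation}

Let $\g=\n_-\oplus\h\oplus\n_+$ be a complex simple Lie algebra. We realize it by matrices in a faithful representation defined over $\mathbb Q$, and root vectors are always taken rational. The form $(x,y)=\tr xy$ identifies $\h^*$ with $\h$. The generators are normalized by $(e_i,f_i)=1$, so that $[e_i,f_j]=\delta_{ij}\alpha_i$, where $\alpha_i$ are the simple roots. The projection of $x$ to $\h$ is $x_\h$.

Sets of Bethe parameters are written $\bs$, $\bt$. Each parameter $u$ has a colour $i$, and we write $e_u$, $f_u$, $\alpha_u$ for $e_i$, $f_i$, $\alpha_i$. To each parameter we attach a commuting variable $\eps_u$ with $\eps_u^2=0$. The symbol $\E$ extracts the coefficient of the product of all these variables.

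\subsection{Bethe vectors}

The model has sites $a=1,\dots,L$ at points $z_a$. Site $a$ carries a module with highest vector $|\Lambda_a\rangle$ and dual vector $\langle\Lambda_a|$. Define two series with values in $U(\g)$:
\begin{equation}\label{gpm}
g_-(z)=\sum\frac{\eps_{t_1}\cdots\eps_{t_p}\,f_{t_1}\cdots f_{t_p}}{(t_1-t_2)\cdots(t_{p-1}-t_p)(t_p-z)},\qquad
g_+(z)=\sum\frac{\eps_{s_1}\cdots\eps_{s_p}\,e_{s_p}\cdots e_{s_1}}{(s_1-s_2)\cdots(s_{p-1}-s_p)(s_p-z)}.
\end{equation}
The sums run over all sequences of distinct elements of $\bt$ and of $\bs$, and the empty sequence contributes $1$. The Bethe vectors and their duals are \cite{SV91,FFR94}
\begin{equation}\label{BV}
\BB(\bt)=\E\bigotimes_{a=1}^L g_-(z_a)|\Lambda_a\rangle,\qquad
\CC(\bs)=\E\bigotimes_{a=1}^L\langle\Lambda_a|g_+(z_a).
\end{equation}

Let $g_-^{[t]}$ be the series built on $\bt\setminus t$. Separating the last letter gives
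\[
g_-(z)=1+\sum_{t\in\bt}\frac{\eps_t\,g_-^{[t]}(t)f_t}{t-z}.
\]
Since $\eps_t^2=0$, the function $g_-(z)\otimes g_-(z)$ has only simple poles. It therefore obeys the same recursion with $f_t\otimes1+1\otimes f_t$ in place of $f_t$. Hence $g_-$ is group-like: it is the exponential of an element of $\n_-$ with nilpotent coefficients, and its inverse is its image under the antipode. The same holds for $g_+$ with $\n_+$. For given $t$ and $s$ we can write
\begin{equation}\label{local}
g_-(z)=\tilde g_-(z)\Big(1+\frac{\eps_tf_t}{t-z}\Big),\qquad
g_+(z)=\Big(1+\frac{\eps_se_s}{s-z}\Big)\tilde g_+(z).
\end{equation}
Here $\tilde g_-$ is group-like, regular at $z=t$, and equal to $g_-^{[t]}$ at $\eps_t=0$; similarly for $\tilde g_+$.

\subsection{On-shell Bethe vectors}

Put $r_u=\sum_{a=1}^L(\alpha_u,\Lambda_a)/(u-z_a)$ and fix a twist $\chi\in\h$, which may be zero. The set $\bt$ is \emph{on-shell} if
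\begin{equation}\label{BE}
r_t=(\alpha_t,\chi)+\sum_{t'\in\bt\setminus t}\frac{(\alpha_t,\alpha_{t'})}{t-t'},\qquad t\in\bt.
\end{equation}
Then $\BB(\bt)$ and $\CC(\bt)$ are eigenvectors of the Gaudin Hamiltonians. We use only \eqref{BV} and \eqref{BE}, so the points $z_a$ need not be distinct.

If all the weights are fundamental, then $r_u=\frac12(\alpha_i,\alpha_i)P_i'(u)/P_i(u)$ for $u$ of colour $i$. The zeros of the polynomial $P_i$ are the sites carrying the $i$-th fundamental weight. By Hermite interpolation the numbers $r_u$ can be prescribed at will. Thus any two sets with pairwise distinct elements are on-shell in a common model, whose length is proportional to the number of parameters. As in \cite{PRS15b}, we treat the Bethe parameters as free variables.

\subsection{Properties of the function $\Omega$}

Let $X=\{x_1(u_1),\dots,x_n(u_n)\}$ with $n\ge1$. Inserting a letter at the point $u$ between letters at $u'$ and $u''$ multiplies the coefficient of a word in \eqref{Omega} by
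\begin{equation}\label{eik}
\frac{u'-u''}{(u'-u)(u-u'')}=\frac1{u-u''}-\frac1{u-u'}.
\end{equation}
At either end of the word one of the two terms is absent. Summing over the positions, we get
\begin{equation}\label{Ward}
\Omega\big(y(u),X\big)=\sum_{k=1}^n\frac1{u-u_k}\,\Omega\big(X|_{x_k\to[y,x_k]}\big).
\end{equation}
By induction $\Omega$ is a combination of nested commutators. It takes values in $\g$ and does not depend on the representation.

\section{Composite models}\label{S-CM}

\subsection{Generating function of form factors}

Fix $m\le L$. For $x\in\g$, the partial zero mode $x^{(1)}$ is the sum of the actions of $x$ at the sites $1,\dots,m$. The local operator at site $m$ is the difference of the partial zero modes for $m$ and $m-1$. Put
\[
\ell_u=\sum_{a\le m}\frac{(\alpha_u,\Lambda_a)}{u-z_a},\qquad \Lambda^{(1)}=\sum_{a\le m}\Lambda_a.
\]
Let $\tau^2=0$. All coefficients being nilpotent, there is a Gauss decomposition
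\[
g_+(z)\,e^{\tau x}g_-(z)=n_-\,e^{\phi_\tau(z)}\,n_+,
\]
where $n_\pm$ are exponentials of elements of $\n_\pm$ and $\phi_\tau(z)$ has values in $\h$. The expectation value of this product in the state $|\Lambda\rangle$ is $e^{(\Lambda,\phi_\tau(z))}$. Therefore
\begin{equation}\label{gen}
\CC(\bs)\big(1+\tau x^{(1)}\big)\BB(\bt)=\E\exp\Big(\sum_{a\le m}(\Lambda_a,\phi_\tau(z_a))+\sum_{a>m}(\Lambda_a,\phi_0(z_a))\Big).
\end{equation}

\begin{lem}\label{L-psi}
There are scalars $\psi_u^\tau$, independent of $z$ and divisible by $\eps_u$, such that
\begin{equation}\label{phi}
\phi_\tau(z)=\tau x_\h+\sum_{u\in\bs\cup\bt}\frac{\psi^\tau_u\,\alpha_u}{u-z}.
\end{equation}
Take generic $\bs$, $\bt$, and shift all elements of $\bs$ by $\lambda$.
\begin{enumerate}
\item[\rm(i)] The coefficient of $\prod_{v\in B}\eps_v$ in $\psi^\tau_u$ tends to zero as $\lambda\to\infty$ if $B$ meets both $\bs$ and $\bt$. Otherwise it does not depend on $\lambda$.
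\item[\rm(ii)] Poles in $\lambda$ occur only when some $s$ meets a parameter $t$ of the same colour. Only $\psi^\tau_s$ and $\psi^\tau_t$ are singular there, and their polar parts are
\[
\psi_t^\tau\sim-\psi_s^\tau\sim\frac{\eps_s\eps_t}{s-t}\,e^{-(\alpha_t,\phi'_\tau(t))},
\]
where $\phi'_\tau$ is built on $\bs\setminus s$ and $\bt\setminus t$.
\end{enumerate}
\end{lem}

\begin{proof}
Expand $(\Lambda,\phi_\tau)=\log\langle\Lambda|g_+e^{\tau x}g_-|\Lambda\rangle$. The coefficient of $\prod_{v\in B}\eps_v$ is a combination of products $A_+(z)A_-(z)$. Here $A_+$ depends only on the differences of $z$ and the elements of $B\cap\bs$. It has at most simple poles in $z$, at these elements, and it vanishes at $z=\infty$ unless $B\cap\bs$ is empty. The same holds for $A_-$ and $B\cap\bt$. This gives the partial fraction expansion of $\phi_\tau$ and statement (i). It also shows that a pole in $\lambda$ can occur only at $s=t$, and only in the residues at $z=s$ and $z=t$.

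To find these residues, use \eqref{local} and write $\tilde g_+e^{\tau x}\tilde g_-=n_-e^{\tilde\phi}n_+$. Put $\eta=\eps_s/(s-z)$ and $\zeta=\eps_t/(t-z)$. Modulo $\n_-$ we have $n_-^{-1}e_sn_-=e_s+a\alpha_s$ with a scalar $a$. Modulo $\n_+$ we have $n_+f_tn_+^{-1}=f_t+b\alpha_t$. Moving $e^{\eta e_s}$ to the right and $e^{\zeta f_t}$ to the left, we obtain
\[
\phi_\tau=\tilde\phi+\eta\,a\,\alpha_s+\zeta\,b\,\alpha_t+\eta\zeta\,e^{-(\alpha_s,\tilde\phi)}[e_s,f_t].
\]
The functions $\tilde\phi$, $a$, $b$ are regular near $z=s$ and $z=t$, also when $s=t$. Moreover $\tilde\phi=\phi'_\tau$ at $\eps_s=\eps_t=0$. So the residue at $z=u$ is proportional to $\alpha_u$, and (ii) follows. If one of the sets is empty, the same calculation applies with $\eta=0$ or $\zeta=0$.
\end{proof}

Substituting \eqref{phi} into \eqref{gen}, we see that $\CC(\bs)x^{(1)}\BB(\bt)$ equals
\begin{equation}\label{Mdef}
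\M=\frac{\partial}{\partial\tau}\,\E\exp\Big(\tau(\Lambda^{(1)},x)+\sum_{u\in\bs\cup\bt}\big(\ell_u\psi_u^\tau+(r_u-\ell_u)\psi_u^0\big)\Big).
\end{equation}
In this expression $r_u$, $\ell_u$ and $\Lambda^{(1)}$ may be regarded as independent variables.

\subsection{Orthogonal and symplectic chains}\label{SS-chain}

For $\g=\mathfrak o_N$ or $\mathfrak{sp}_N$ we also consider the periodic chain with the rational $\g$-invariant $R$-matrix and coupling $c$. Its sites carry fundamental modules of the Yangian. The zero modes of the monodromy matrix $T(u)$ give the action of $\g$. We choose the origin of the inhomogeneities $z_a$ so that the ratio of vacuum eigenvalues of colour $i$ is
\[
\rho_i(u)=\frac{P_i(u+c_i)}{P_i(u)},\qquad c_i=\tfrac12(\alpha_i,\alpha_i)\,c,
\]
with $P_i$ as above. We write $\rho(t)$ for $\rho_i(t)$ when $t$ has colour $i$. A set in the argument of a scalar function means the product over that set.

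We use the following properties of the Bethe vectors $\BB_c(\bt)$ from \cite[Section~2]{LPR26}. To state them we multiply the vectors of that paper by elementary factors, one for each parameter and one for each pair of parameters. For $t$, $t'$ of colours $i$, $j$ put $\varphi(t,t')=1+k_{ij}c/(t-t')$, where the $k_{ij}$ are constants with $k_{ij}+k_{ji}=(\alpha_i,\alpha_j)$.
\begin{enumerate}
\item[(B1)] $\BB_c(\varnothing)=|0\rangle$. In general $\BB_c(\bt)$ is a model-independent polynomial, applied to $|0\rangle$, in the entries $T_{ij}(u)$ divided by vacuum eigenvalues and in ratios of these eigenvalues. The arguments $u$ are Bethe parameters shifted by multiples of $c$. The coefficients are rational, and their denominators are products of factors $c$ and $t-t'+kc$.
\item[(B2)] The zero modes act by
\[
e_i\,\BB_c(\bt)=\frac1c\sum_{t\ \text{of colour}\ i}\big(\rho(t)\varphi(\bt\setminus t,t)-\varphi(t,\bt\setminus t)\big)\,\BB_c(\bt\setminus t).
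\]
\item[(B3)] In a composite model,
\[
\BB_c(\bt)=\sum_{\bt=\bt_{\rm I}\sqcup\bt_{\rm II}}\varphi(\bt_{\rm II},\bt_{\rm I})\,\rho^{(2)}(\bt_{\rm I})\,\BB_c^{(1)}(\bt_{\rm I})\otimes\BB_c^{(2)}(\bt_{\rm II}).
\]
\end{enumerate}
They hold in every highest weight module. The Bethe equations say that all the brackets in (B2) vanish. The dual vectors $\CC_c(\bs)$ are obtained by transposition.

\section{Main results}\label{S-MR}

Let $e(\bs)$ be the collection of all $e_s(s)$, $s\in\bs$, and let $f(\bt)$ be that of all $f_t(t)$, $t\in\bt$. Define
\begin{equation}\label{UFF}
\FF^x(\bs;\bt)=(-1)^{\#\bs}\,\Big(x,\ \Omega\big(e(\bs),f(\bt)\big)\Big).
\end{equation}

\begin{thm}\label{T-formula}
Let $\g$ be any simple Lie algebra. Let $\bs$ and $\bt$ be on-shell for the same Gaudin model. Suppose that they are not both empty and that all their elements are pairwise distinct. Then for every $x\in\g$
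\begin{equation}\label{main}
\CC(\bs)\,x^{(1)}\,\BB(\bt)=\Big(\sum_{t\in\bt}\ell_t-\sum_{s\in\bs}\ell_s\Big)\,\FF^x(\bs;\bt).
\end{equation}
\end{thm}

So $\FF^x$ is the universal form factor of the Gaudin model.

For $\g=\mathfrak{sl}_N$ the generators are matrix units. List the arguments of $\Omega$ in \eqref{UFF} as $E_{a_jb_j}(u_j)$, $j=1,\dots,n$. Let $C$ be the matrix with zero diagonal and $C_{jk}=\delta_{b_ja_k}/(u_j-u_k)$. For $x=E_{ab}$ with $a\ne b$, let $\widehat C$ be $C$ bordered by $\widehat C_{0k}=\delta_{ba_k}$, $\widehat C_{j0}=\delta_{b_ja}$ and $\widehat C_{00}=0$. For an invertible matrix $A$ of order $d$ put
\[
\mathcal D(A)=(-1)^{d-1}\det A\ \det{}'\big(\delta_{jk}-A_{jk}(A^{-1})_{kj}\big),
\]
where the prime removes the last row and column.

\begin{thm}\label{T-A}
Let $\g=\mathfrak{sl}_N$, and suppose that the weights of $x$ and of the $E_{a_jb_j}$ add up to zero, since otherwise $\FF^x=0$. Then for $a\neq b$ and $h=\operatorname{diag}(h_1,\dots,h_N)$
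\[
\FF^{E_{ab}}=(-1)^{\#\bs}\,\mathcal D(\widehat C),\qquad
\FF^{h}=(-1)^{\#\bs}\,\mathcal D(C)\sum_{j=1}^n(h_{b_j}-h_{a_j})u_j.
\]
\end{thm}

The matrices $C$ and $\widehat C$ consist of Cauchy blocks, so their determinants and the entries of their inverses are explicit products. Each form factor is thus a single determinant of order at most $n=\#\bs+\#\bt$.

To rule out determinant representations we must say what they are, and we take a wide definition. A \emph{formula of polynomial size} computes a rational function from its variables and complex constants by a number of arithmetic operations bounded by a polynomial in $n$. Intermediate results may be reused, and a different formula is allowed for each $n$ and each choice of colours. This covers every sum of polynomially many products and ratios of determinants or Pfaffians of polynomial order, with entries of the same kind. The formulas of \cite{Sla89,KMT99,BPRS13,PRS15a,PRS15b} are examples.

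By Valiant's theorems \cite{Val79a,Val79b}, computing the permanent is $\#\mathrm P$-hard, and the permanent has a formula of polynomial size if and only if $\mathrm{VP}=\mathrm{VNP}$ over the complex numbers. The inequality $\mathrm{VP}\ne\mathrm{VNP}$ is the algebraic analogue of the conjecture $\mathrm P\ne\mathrm{NP}$.

\begin{thm}\label{T-hard}
Fix a simple Lie algebra $\g$ which is not of type $A$, and a rational element $x\ne0$ of $\g$. Computing $\FF^x(\bs;\bt)$ at rational Bethe parameters is $\#\mathrm P$-hard. It has a formula of polynomial size if and only if $\mathrm{VP}=\mathrm{VNP}$.
\end{thm}

\begin{thm}\label{T-chain}
Let $\g$ be $\mathfrak{sp}_N$ with $N\ge4$, or $\mathfrak o_N$ with $N=5$ or $N\ge7$. Let a fixed rational element $x\ne0$ act at the first site of the chain of Section~\ref{SS-chain}. Consider its form factor $\CC_c(\bs)x^{(1)}\BB_c(\bt)$ between on-shell vectors. Computing it from rational data $\bs$, $\bt$, $c$, $z_1$, $P_i$ is $\#\mathrm P$-hard. If it has a formula of polynomial size in $\bs$, $\bt$, $c$, $z_1$, then $\mathrm{VP}=\mathrm{VNP}$.
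\end{thm}

The orthogonal and symplectic algebras left out are those built from type $A$. The equivalence in Theorem~\ref{T-hard} shows that a complexity assumption cannot be avoided.

\section{Form factors of the Gaudin model}\label{S-FF}

\subsection{Proof of Theorem~\ref{T-formula}}

In \eqref{Mdef} replace each $r_u$ by the right-hand side of its Bethe equation, and keep $\ell_u$ and $\Lambda^{(1)}$ free. Let $\mathcal L=\sum\ell_t-\sum\ell_s$. We prove the identity of rational functions $\M=\mathcal L\,\FF^x$ by induction on $\#\bs+\#\bt$.

Suppose first that $\bs$ is empty. Then $\phi_\tau=\tau(g_-^{-1}xg_-)_\h$. Since $[y,f_t]_\h=(y,f_t)\alpha_t$, equation \eqref{local} gives
\[
\psi_t^\tau=\tau\eps_t\,\big(x,\ g_-^{[t]}(t)\,f_t\,g_-^{[t]}(t)^{-1}\big).
\]
By the antipode formula, $g_-(z)^{-1}$ is the sum of the words $f_{t_p}\cdots f_{t_1}$ with denominators $(z-t_p)\cdots(t_2-t_1)$. Cutting each word of \eqref{Omega} at the letter $f_t$, we find $\E\psi_t^\tau=\tau(x,\Omega(f(\bt)))$ for every $t$. Hence $\M=\mathcal L\,\FF^x$.

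If $\bt$ is empty, then in the same way $\psi_s^\tau=\tau\eps_s(x,g_+^{[s]}(s)^{-1}e_sg_+^{[s]}(s))$. The series $g_+^{-1}$ is $g_-$ with the letters $-e_s$ in place of $f_t$. Thus $\E\psi_s^\tau=-\tau\FF^x$, and the identity holds again.

Now let both sets be nonempty and generic. Shift $\bs$ by $\lambda$, keeping all $\ell_u$ fixed. The $r_u$ do not change, because the right-hand sides of \eqref{BE} are translation invariant.

Both sides vanish as $\lambda\to\infty$. Indeed, every word in $\FF^x$ has an element of $\bs$ next to an element of $\bt$. Each term of $\M$ is a product of coefficients indexed by the blocks $B$ of a partition of $\bs\cup\bt$, and at most one block carries $\tau$. A block without $\tau$ has total weight zero, so it meets both sets. If there is no such block, the only block is $\bs\cup\bt$. In both cases Lemma~\ref{L-psi}(i) applies.

It remains to compare the poles. On both sides they are simple and lie at $s=t$, with $\alpha_s=\alpha_t=\alpha$. Let $\mathcal L'$ and $\FF'$ refer to the sets $\bs'=\bs\setminus s$ and $\bt'=\bt\setminus t$. At the pole put
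\[
K=r_t-r_s=\sum_{t'\in\bt'}\frac{(\alpha,\alpha_{t'})}{t-t'}-\sum_{s'\in\bs'}\frac{(\alpha,\alpha_{s'})}{t-s'}.
\]
By \eqref{gen}, the factor $e^{-(\alpha,\phi'_\tau(t))}$ of Lemma~\ref{L-psi}(ii) is the contribution of an extra site of weight $-\alpha$ at the point $t$. Let $\M_1$ and $\M_2$ be the function \eqref{Mdef} for $\bs'$, $\bt'$, with this site added to the first or to the second part of the chain. Then
\begin{equation}\label{res}
\operatorname*{Res}_{s=t}\M=(\ell_t-\ell_s)(\M_1-\M_2)+K\M_2.
\end{equation}
The extra site subtracts $(\alpha,\alpha_u)/(u-t)$ from each $r_u$, which makes $\bs'$ and $\bt'$ on-shell. In $\M_1$ it subtracts the same quantity from $\ell_u$, and so changes $\mathcal L'$ to $\mathcal L'+K$.

If $\bs'\cup\bt'$ is nonempty, the induction hypothesis gives $\M_1=(\mathcal L'+K)\FF'$ and $\M_2=\mathcal L'\FF'$. The residue \eqref{res} is then $\mathcal LK\FF'$. On the other side, \eqref{Ward} applied twice gives
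\[
\operatorname*{Res}_{s=t}\Omega\big(e(\bs),f(\bt)\big)=\Omega\big(\alpha(t),e(\bs'),f(\bt')\big)=-K\,\Omega\big(e(\bs'),f(\bt')\big).
\]
So the residue of $\mathcal L\,\FF^x$ is also $\mathcal LK\FF'$. If $\bs'\cup\bt'$ is empty, then $K=0$ and $\M_1-\M_2=-(\alpha,x)$, while $\FF^x=-(\alpha,x)/(s-t)$. The residues agree in this case too. The difference of the two sides has no poles and vanishes at infinity, so it is zero. \qed

\subsection{Proof of Theorem~\ref{T-A}}

Let $H(A)=\sum_\sigma\prod_jA_{j\sigma(j)}$, the sum being over the permutations that consist of a single cycle. Multiplying the matrix units in \eqref{Omega} gives $(E_{ab},\Omega)=H(\widehat C)$. A word that contributes to $(h,\Omega)$ is a cycle cut at one link $j\to k$. The cut multiplies the weight of the cycle by $h_{b_j}u_j-h_{a_k}u_k$. Summing over the links, we get $(h,\Omega)=H(C)\sum_j(h_{b_j}-h_{a_j})u_j$.

It remains to show that $H(C)=\mathcal D(C)$. This identity and its proof are in \cite{Zha26}, and we include the argument for completeness. As the total weight is zero, permutations of rows and columns turn $C$ into a direct sum of square Cauchy matrices. Hence $(C^{-1})_{kj}=p_jC_{jk}q_k$ for some numbers $p_j$, $q_k$. Borchardt's identity \cite{Bor57} gives $\det(C_{jk}^2)_{j,k\in J}=\det C_J\per C_J$ for every principal submatrix $C_J$. Put $Q_{jk}=C_{jk}(C^{-1})_{kj}$. By Jacobi's theorem on complementary minors,
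\[
\det Q_J=\det(C^{-1})_J\,\per C_J=\frac{\det C_{J^c}\,\per C_J}{\det C}.
\]
Therefore
\[
\det C\,\det(\delta_{jk}-y_jQ_{jk})=\sum_J\prod_{j\in J}(-y_j)\,\per C_J\det C_{J^c}
=(-1)^n\sum_{\sigma\in S_n}\prod_jC_{j\sigma(j)}\prod_{B}\Big(\prod_{j\in B}y_j-1\Big),
\]
where $B$ runs over the cycles of $\sigma$. At $y_1=\dots=y_{n-1}=1$ and $y_n=0$ only single cycles survive, and we get $H(C)=\mathcal D(C)$.

For $\widehat C$, add the letter $E_{ab}(u_0)$, multiply its row by $u_0$ and its column by $-u_0$, and let $u_0\to\infty$. The Cauchy blocks stay invertible, so the identity passes to the limit. \qed

\section{Form factors outside type $A$}\label{S-H}

We say that a family of rational functions \emph{reduces} to another family if it is obtained from it in a bounded number of steps of the following kind. In each step a function is written as a linear combination of polynomially many values of the previous family, in polynomially many variables. The arguments and coefficients are found by polynomially many arithmetic operations, on numbers of polynomial length when the input is rational. All bounds may depend on $\g$ and $x$.

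A polynomial time algorithm for the second family gives one for the first. The same is true of formulas of polynomial size. Substitution into a formula causes no division by zero: each function below is a polynomial of polynomially bounded degree divided by a known product of differences, and divisions can be removed from a formula for such a polynomial \cite{Str73}.

Most steps are Lagrange interpolations in one variable. If a rational function of $\delta$ has a known denominator and a numerator of degree at most $d$, then its values and Laurent coefficients are linear combinations of any $d+1$ of its values. In one step we may therefore take a limit in which all arguments depend linearly on $\delta$ or on $1/\delta$. In particular, arguments may be made to coincide wherever the function is regular.

The proof passes through the functions
\begin{equation}\label{Zp}
Z_p(\bt;\bar w)=\E\prod_{a=1}^M\big(1+Y(w_a)^p\big),\qquad Y(w)=\sum_{t\in\bt}\frac{\eps_t}{t-w},
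\end{equation}
in which the parameters have no colours.

\begin{lem}\label{L-Z}
Under the assumptions of Theorem~\ref{T-hard}, $Z_2$ or $Z_3$ reduces to $\FF^x$.
\end{lem}

\begin{lem}\label{L-per}
For each $p\ge2$ the permanent reduces to $Z_p$.
\end{lem}

These lemmas give the hardness and the ``only if'' part of Theorem~\ref{T-hard}. For the converse, replace the factors $1/(u_j-u_k)$ in $(x,\Omega)$ by independent variables. The coefficient of each monomial is computable in polynomial time. By Valiant's criterion \cite{Val79b} the resulting polynomials lie in $\mathrm{VNP}$, so they have formulas of polynomial size if $\mathrm{VP}=\mathrm{VNP}$.

\subsection{Proof of Lemma~\ref{L-Z}}

Call a family \emph{available} if it reduces to $\FF^x$.

\medskip\noindent{\bf Arbitrary root vectors.}
By \eqref{Ward},
\[
\lim_{\delta\to0}\delta\,\Omega\big(y(u+\delta),y'(u),X\big)=\Omega\big([y,y'](u),X\big),\qquad
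\lim_{u\to\infty}u\,\Omega\big(y(u),X\big)=[y,\Omega(X)].
\]
The first limit can be taken for many disjoint pairs at once. Every root vector is proportional to a nested commutator of bounded depth of the $e_i$ or of the $f_i$. So $(x,\Omega(X))$ is available for every collection $X$ of root vectors. The second limit replaces $x$ by $[x,y]$, and such iterated commutators span $\g$ because $\g$ is simple. Thus all components of $\Omega(X)$ are available.

The Dynkin diagram of $\g$ contains one of $C_2$, $D_4$, $G_2$. Since $\Omega$ does not depend on the representation, we may assume that $\g$ is one of these algebras, in its representation of dimension $4$, $8$ or $7$.

\medskip\noindent{\bf Several root vectors at infinity.}
Let $y_1,\dots,y_M$ be root vectors with $y_by_{b'}=0$ for all $b$, $b'$. Put $s_b=b/\delta$ and
\[
\langle y_1,\dots,y_M|X\rangle=\lim_{\delta\to0}\ \prod_{b=2}^M(-s_b^2)\ \tr\Big(y_1\,\Omega\big(y_2(s_2),\dots,y_M(s_M),X\big)\Big).
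\]
In a word with nonzero trace, each $y_b$ with $b\ge2$ stands between two letters of $X$. Its factor $-s_b^2/((u'-s_b)(s_b-u''))$ tends to $1$. So we have the available function
\begin{equation}\label{multi}
\langle y_1,\dots,y_M|X\rangle=\sum\tr\Big(y_1\,\Omega(X_1)\,y_{\sigma(2)}\,\Omega(X_2)\cdots y_{\sigma(M)}\,\Omega(X_M)\Big).
\end{equation}
The sum is over permutations $\sigma$ of $2,\dots,M$ and ordered partitions of $X$ into nonempty blocks $X_1,\dots,X_M$.

We shall apply this to collections
\begin{equation}\label{Xstar}
X_*=\{v_1(w_1),\dots,v_M(w_M)\}\cup\{e(t):t\in\bt\},
\end{equation}
where the $v_a$ and $e$ are root vectors. By \eqref{Ward}, a block consisting of letters $e$ only has $\Omega=e$ or $\Omega=0$. A block consisting of $v_a$ and the letters at $t\in B$ has $\Omega=\prod_{t\in B}\frac{\ad e}{t-w_a}\,v_a$. This is the coefficient of $\prod_{t\in B}\eps_t$ in $\exp(Y(w_a)\ad e)\,v_a$.

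\medskip\noindent{\bf The case $C_2$.}
Write the elements of $\mathfrak{sp}_4$ as $\left(\begin{smallmatrix}A&S\\S'&-A^T\end{smallmatrix}\right)$, with symmetric $2\times2$ matrices $S$, $S'$. Take $e$ with $A=E_{12}$, and all $v_a$ with $S=E_{22}$. Take each $y_b$ with $S'=S'_b\in\{E_{11},\,E_{12}+E_{21},\,E_{22}\}$. A block without a letter $v_a$ makes the trace in \eqref{multi} vanish, so each block contains exactly one. Hence
\[
\langle y_1,\dots,y_M|X_*\rangle=\E\,\mathcal K(S'_1,\dots,S'_M;S_1,\dots,S_M),\qquad
S_a=\begin{pmatrix}Y(w_a)^2&Y(w_a)\\Y(w_a)&1\end{pmatrix}.
\]
Here $\mathcal K$ is multilinear and symmetric in each group of arguments. On the diagonal it equals $M!\,(M-1)!\tr\big((S'S)^M\big)$.

We claim that $\mathcal K$ is a nondegenerate pairing of the two $M$-th symmetric powers. Otherwise some homogeneous differential operator of order $M$ in $S$, with constant coefficients, kills $\tr\big((S'S)^M\big)$ for all $S'$. Such operators form an $\mathrm{SL}_2$-module, so one of them is a highest vector. The highest vectors are the multiples of $\partial^k\Delta^j$ with $k+2j=M$. Here $\Delta$ is the Laplacian of the quadratic form $q(S)=\det S$ in three variables, and $\partial$ is the derivative along a null vector. For invertible $S'$,
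\[
\sum_{M\ge1}\frac1M\tr\big((S'S)^M\big)=-\log\det S'-\log q\big(S-S'^{-1}\big).
\]
It would follow that $\partial^k\Delta^j\log q=0$. But in three dimensions
\[
\Delta\log q=2q^{-1},\qquad \Delta q^{-j}=2j(2j-1)q^{-j-1},\qquad \partial^2q=0.
\]
So $\partial^k\Delta^j\log q$ is a nonzero multiple of $(\partial q)^kq^{-j-k}$, and the claim is proved.

Solving a linear system of order $\binom{M+2}{2}$, we find a combination of the choices of $S'_1,\dots,S'_M$ for which $\mathcal K$ becomes $\prod_a\tr S_a=\prod_a(1+Y(w_a)^2)$. Thus $Z_2$ is available.

\medskip\noindent{\bf Conjugates of a long root vector.}
For the two remaining cases define
\[
W_y(X)=\sum_{X=X_1\sqcup\dots\sqcup X_M}\ \prod_{b=1}^M\big(y,\Omega(X_b)\big),
\]
where the sum is over unordered partitions into any number of nonempty blocks.

Let $y$ be a long root vector. Then $y^2=0$ in our representations. The operator $(\ad y)^2$ kills $\h$ and all root spaces except the one opposite to $y$. So for all $v\in\g$ we have $yvy=-\frac12[y,[y,v]]=\kappa\,(y,v)\,y$ with a constant $\kappa\ne0$. Thus \eqref{multi}, with all $y_b=y$, is $\kappa^{M-1}M!\,(M-1)!$ times the $M$-block part of $W_y(X)$. Hence $W_{\lambda y}$ is available for every rational $\lambda$.

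This property is preserved when $y$ is conjugated by the exponential of a root vector $v$. Indeed, regard $W_y$ as a linear function of the tensor $x_1\otimes\dots\otimes x_n$, and let $D_u=\sum_k(\ad v)_k/(u-u_k)$ act on this tensor. A new letter either forms its own block or joins another one. So \eqref{Ward} gives, for $j$ copies of $v$ at the point $u$,
\[
W_y\big(v(u),\dots,v(u),X\big)=W_y\big(((y,v)+D_u)^jX\big).
\]
Taking linear combinations, we obtain $W_y(D_u^jX)$. Letting $u\to\infty$, we obtain $W_y(D^jX)$ with $D=\sum_k(\ad v)_k$. Since $D^{3n+1}=0$, the function $W_{\exp(-\ad v)y}(X)=W_y(e^DX)$ is available.

So let $y$ be obtained from a long root vector by a fixed sequence of such conjugations, and suppose that $(y,e)=0$. In $W_{\lambda y}(X_*)$ every block must contain a letter $v_a$. The coefficient of $\lambda^M$ is therefore the available function
\begin{equation}\label{prodG}
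\E\prod_{a=1}^MG_a\big(Y(w_a)\big),\qquad G_a(\xi)=\big(y,\exp(\xi\ad e)\,v_a\big).
\end{equation}

\medskip\noindent{\bf The case $G_2$.}
Let $\alpha$ and $\beta$ be the short and the long simple root. Take $e=e_\alpha$ and all $v_a=e_\beta$. In $\exp(\xi\ad e)\,e_\beta$ the coefficients of $\xi$ and $\xi^2$ are short root vectors. The coefficient $v'$ of $\xi^3$ is a long root vector, of weight $\beta+3\alpha$. The long root vectors generate a copy of $\mathfrak{sl}_3$, which is orthogonal to the short ones. Identify $e_\beta$ with $E_{12}$ and $v'$ with $E_{23}$. Let $y$ be a multiple of the matrix $(0,1,1)^T(1,1,-1)$. This matrix is nilpotent of rank one, so elementary matrices conjugate it to a root vector. Its entries $21$ and $32$ are equal. With a suitable normalization $G_a(\xi)=1+\xi^3$, and \eqref{prodG} is $Z_3$.

\medskip\noindent{\bf The case $D_4$.}
Identify $\mathfrak o_8$ with the exterior square of the space with basis $b_{\pm1},\dots,b_{\pm4}$ and form $\langle b_i,b_j\rangle=\delta_{i,-j}$. Let $e$ send $b_3$ to $b_2$ and $b_{-2}$ to $-b_{-3}$, and kill the other basis vectors. Let $y$ be a multiple of $b_{-1}\wedge\nu$, where
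\[
\nu=b_2+b_{-2}+b_3+b_{-3}+b_4-2b_{-4}.
\]
The vector $\nu$ is isotropic. It is the image of $b_2$ under a product of exponentials of root vectors of $\mathfrak o_6$, so $y$ is conjugate to a root vector in the required way. Also $(y,e)=0$. With a suitable normalization, $v_a=b_1\wedge b_3$ gives $G_a=1+\xi$, and $v_a=b_1\wedge b_{-2}$ gives $G_a=1-\xi$. Take equally many letters of the two kinds and let their points coincide in pairs. Then \eqref{prodG} becomes $Z_2$. \qed

\subsection{Proof of Lemma~\ref{L-per}}

Now call a family available if it reduces to $Z_p$. The only poles of $Z_p$ are at $t=w_a$. So several parameters $t$, each with its own $\eps_t$, may have the same value, and so may several $w_a$.

\medskip\noindent{\bf Step 1: changing the factors.}
Choose positive integers $\gamma_a$. Replace each $w_a$ by the two points $w_a-\delta$ and $w_a-\delta/\gamma_a$, and add $p$ new parameters $t$ equal to $w_a$. Let $\eta$ be the sum of their variables $\eps_t$. It enters $Y$ at the two points as $\eta/\delta$ and $\gamma_a\eta/\delta$, and with bounded coefficients at all other points. In the leading order $\delta^{-pM}$, the two factors are therefore replaced by $p!$ times the coefficient of $\eta^p$ in
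\[
\big(1+(\xi+\eta)^p\big)\big(1+(\xi+\gamma_a\eta)^p\big),\qquad \xi=Y(w_a),
\]
where $Y$ contains the original parameters only. This coefficient is
\[
(1+\gamma_a^p)\big(1+\beta(\gamma_a)\xi^p\big),\qquad \beta(\gamma)=\frac1{1+\gamma^p}\sum_{i=0}^p\binom pi^2\gamma^i.
\]
For $p\ge2$ the function $\beta$ is not constant, so it takes each value at most $p$ times. List its distinct values at $\gamma=1,2,\dots$ as $\beta_1,\beta_2,\dots$. Then
\begin{equation}\label{Zbeta}
\E\prod_a\big(1+\beta_{i_a}Y(w_a)^p\big)
\end{equation}
is available for any polynomially bounded indices $i_a$.

\medskip\noindent{\bf Step 2: blocks of one size.}
Let $n=\#\bt$, and let $k\le n$ be a positive multiple of $p$. Let $V$ be the space of rational functions of $w$ with denominator $\prod_{t\in\bt}(t-w)$ that vanish at infinity. We claim that for every linear functional $\mu$ on $V$ the sum
\begin{equation}\label{Hmu}
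H_\mu=\sum_\pi\prod_{B\in\pi}\mu\Big(\prod_{t\in B}\frac1{t-w}\Big)=\E\exp\mu\big(Y^k/k!\big)
\end{equation}
is available. Here $\pi$ runs over the partitions of $\bt$ into blocks of size $k$.

Fix $2n$ distinct points $w_a$ outside $\bt$. A function $F\in V$ whose derivative vanishes at all of them is zero. So we can write $\mu(F)=\sum_a\mu_aF'(w_a)$, with $\mu_a$ depending linearly on $\mu$. Since the $\beta_i$ are distinct and nonzero, a Vandermonde system gives numbers $\theta_i$ with
\[
\sum_{i=1}^n\theta_i\log(1+\beta_i\xi^p)=\frac{\xi^k}{k!}+O(\xi^{n+1}).
\]
Consider
\[
\E\prod_{a,i}\Big(1+\beta_iY(w_a+\delta\mu_a\theta_i)^p\Big)^{\lambda}\Big(1+\beta_iY(w_a)^p\Big)^{\lambda'}.
\]
A product of more than $n$ values of $Y$ vanishes, so this is a polynomial of degree at most $n$ in $\lambda$ and $\lambda'$. For integers $0\le\lambda,\lambda'\le n$ it has the form \eqref{Zbeta}. By interpolation it is available at $\lambda=-\lambda'=1/\delta$. Its limit as $\delta\to0$ is then \eqref{Hmu}.

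\medskip\noindent{\bf Step 3: the permanent.}
Let $A$ be a matrix of order $d$. Fix distinct integers $u_1,\dots,u_d,\zeta_1,\dots,\zeta_d$. Solving Vandermonde systems, we find functions
\[
R_i(w)=\sum_{l=1}^d\frac{R_{il}}{(w-\zeta_i)^l}\qquad\text{with}\qquad
\operatorname*{Res}_{w=\zeta_i}\frac{R_i(w)}{u_j-w}=R_i(u_j)=A_{ij}.
\]
Take $K\ge2d$ such that $k=K+1$ is divisible by $p$. Let $\bt$ consist of one copy of each $u_j$ and $K$ copies of each $\zeta_i$. Put
\[
\mu=\sum_{i=1}^d\mu^{(i)},\qquad \mu^{(i)}(F)=\operatorname*{Res}_{w=\zeta_i}\ (\zeta_i-w)^KR_i(w)F(w).
\]

A partition in \eqref{Hmu} now has $d$ blocks. The functional $\mu^{(i)}$ vanishes on a block unless the block contains more than $K-d$ copies of $\zeta_i$. At most one block can do so. Hence, when the product over blocks is expanded, each $\mu^{(i)}$ occurs exactly once in every nonzero term. Call the block on which it acts the $i$-th block.

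Suppose that the $i$-th block contains the $u_j$ with $j\in J_i$, and $\nu_{i'i}$ copies of $\zeta_{i'}$ for each $i'\ne i$. Let $\nu_i=\sum_{i'\ne i}\nu_{ii'}$ be the number of copies of $\zeta_i$ outside the $i$-th block. These data are subject to
\[
J_1\sqcup\dots\sqcup J_d=\{1,\dots,d\},\qquad \nu_i<d,\qquad \#J_i+\sum_{i'\ne i}\nu_{i'i}=\nu_i+1.
\]
The conditions do not involve $K$. Counting the ways to distribute the copies, we obtain
\[
H_\mu=\sum_{J,\nu}\ \prod_{i=1}^d\ \frac{K(K-1)\cdots(K-\nu_i+1)}{\prod_{i'\ne i}\nu_{ii'}!}\ 
\operatorname*{Res}_{w=\zeta_i}\frac{(\zeta_i-w)^{\nu_i}R_i(w)}{\prod_{j\in J_i}(u_j-w)\prod_{i'\ne i}(\zeta_{i'}-w)^{\nu_{i'i}}}.
\]
The right-hand side is a polynomial in $K$ of degree less than $d^2$. By Step~2 it is available at the $d^2$ smallest admissible values of $K$, for which $\#\bt=O(d^3)$. By interpolation it is available at $K=0$. There only the terms with all $\nu_i=0$ survive. In these terms every $J_i$ has one element, and their sum is
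\[
\sum_{\sigma\in S_d}\prod_{i=1}^dA_{i\sigma(i)}=\per A.
\]
This proves the lemma and completes the proof of Theorem~\ref{T-hard}. \qed

\section{Form factors of the spin chains}\label{S-Y}

We recover the Gaudin form factor from that of the chain by interpolation in $c$. This requires the limit $c\to0$ together with a bound on degrees.

\begin{lem}\label{L-lim}
There is a product $q(y)$ of finitely many factors $y+kc$, depending only on $\g$, with the following property. The components of $\BB_c(\bt)$, multiplied by
\[
\prod_{t\ne t'}q(t-t')\prod_{t,a}q(t-z_a),
\]
are polynomials in the parameters $t$, $z_a$ and $c$, of degree polynomial in $\#\bt+L$. At $c=0$ the vector $\BB_c(\bt)$ equals the Gaudin vector \eqref{BV}. The same holds for the dual vectors.
\end{lem}

\begin{proof}
We first show that there is no pole at $c=0$. By the Poincar\'e--Birkhoff--Witt theorem for the Yangian \cite{AMR06}, the modes of $(T_{ij}(u)-\delta_{ij})/c$ generate a flat deformation of $U(\g[z])$ with parameter $c$. Its quotient by the left ideal generated by the lower triangular entries is the universal highest weight module. This module is a flat deformation of the coalgebra
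\[
U(\g[z])/U(\g[z])\n_+[z]\cong U(\mathfrak b_-[z]),\qquad \mathfrak b_-=\n_-\oplus\h.
\]
By (B1), $\BB_c(\bt)$ is defined in it as a Laurent series in $c$. The coefficients are series in the variables $1/t$, divided by powers of the differences $t-t'$.

Suppose that $\bt$ is a smallest set for which there is a pole, and let $b\in U(\mathfrak b_-[z])$ be the leading coefficient. By (B3) the element $b$ is primitive, so it lies in $\mathfrak b_-[z]$. Its weight is nonzero, so it is a negative root vector $f$ times a function of $z$. The right-hand side of (B2) is regular at $c=0$, since the brackets are $O(c)$. Hence $[e_i,f]=0$ for all $i$, which is impossible.

On a single site, the limit $\BB_0(\bt)$ therefore exists and lies in the irreducible module $U(\g)|\Lambda\rangle$. Equation (B2) becomes
\[
e_i\,\BB_0(\bt)=\sum_{t\ \text{of colour}\ i}\Big(r_t-\sum_{t'\ne t}\frac{(\alpha_t,\alpha_{t'})}{t-t'}\Big)\BB_0(\bt\setminus t).
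\]
The vector \eqref{BV} satisfies the same relation: commute $e_i$ through the words of \eqref{gpm}, and sum over the position of $t$ by means of \eqref{eik}. In an irreducible module this relation determines the vectors by induction. So the two vectors agree on one site, and by (B3) they agree on the whole chain.

A fundamental module has finitely many weights, so there are finitely many nonzero one-site vectors. By (B1) they are rational, and their denominators are products of factors $t-t'+kc$ and $t-z_a+kc$. In each term of the iterated formula (B3), a given pair $(t,t')$ or $(t,z_a)$ thus contributes a bounded number of such factors, taken from a fixed list. This gives $q$ and the bound on the degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-chain}]
Let $\bs$ and $\bt$ have $n$ pairwise distinct elements in all. Give the first site the fundamental weight of a colour that occurs among them. Choose $z_1$ so that $\mathcal L=\sum\ell_t-\sum\ell_s$, computed with $m=1$, is finite and nonzero.

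For each $c$ we choose the other sites so that both sets are on-shell. The Bethe equations prescribe a value $\varrho_u(c)$ of $\rho^{(2)}(u)$ for each $u\in\bs\cup\bt$. It is an explicit rational function of $c$, with $\varrho_u(0)=1$. Let $P^{(2)}_i$ be the monic polynomial of degree $2n$ such that, for all $u\in\bs\cup\bt$,
\[
P^{(2)}_i(u)=1,\qquad
P^{(2)}_i(u+c_i)=\begin{cases}\varrho_u(c),&\text{if $u$ has colour $i$},\\1,&\text{otherwise}.\end{cases}
\]
Place sites with the $i$-th fundamental weight at its zeros. The coefficients of $P^{(2)}_i$ are explicit rational functions of $c$, of degree polynomial in $n$. They are regular at $c=0$, where the conditions turn into Hermite interpolation. In this limit the sites stay away from the Bethe parameters, and the Bethe equations become \eqref{BE} with $\chi=0$.

Let $F(c)=\CC_c(\bs)x^{(1)}\BB_c(\bt)$ in this chain. Being a vacuum expectation value, it depends on the second part of the chain only through its vacuum eigenvalues. So it is symmetric in the zeros of each $P^{(2)}_i$. By Lemma~\ref{L-lim}, $F(c)$ is a rational function of $c$ with a known denominator and of degree polynomial in $n$. By the same lemma and Theorem~\ref{T-formula},
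\[
F(0)=\mathcal L\,\FF^x(\bs;\bt).
\]
Interpolating from polynomially many nonzero values of $c$, we reduce $\FF^x$ to the form factors of the chain. Both statements now follow from Theorem~\ref{T-hard}.
\end{proof}

\section{Conclusion}

The form factors of local operators in Gaudin models have one description for all simple Lie algebras, the function \eqref{Omega}. Unless $\mathrm{VP}=\mathrm{VNP}$, this function has a determinant representation exactly in type $A$. The obstruction is present in the orthogonal and symplectic chains as well, starting with $\mathfrak o_5\cong\mathfrak{sp}_4$. Section~\ref{S-Y} uses only properties (B1)--(B3), and we expect it to carry over to the exceptional Yangians.

Our negative results concern formulas valid for all Bethe parameters and inhomogeneities, as the known formulas for $\mathfrak{gl}_2$ and $\mathfrak{gl}_3$ are. They do not exclude compact expressions for one particular homogeneous chain, for special states, or in the thermodynamic limit. Further work on form factor expansions outside type $A$ will have to use information of this kind.

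\end{document}
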